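\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\overline{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\widehat{\mathcal E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\widehat{\mathcal W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tr}{\operatorname{tr}}
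\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\hkr}{\operatorname{hkr}}

\begin{document}

\title{Orbifold Riemann-Roch for $\cD$-modules via the Zero Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Riemann-Roch formula of Ramadoss, Tang, and Tseng for a good coherent $\cD$-module on a compact complex orbifold $M/\Gamma$. No algebraic index theorem is used. The Todd class is read off from a single $\cD$-module, the canonical bundle, by the Thom isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{SS}, Schapira and Schneiders conjectured a formula for the microlocal Euler class of a good $\cD$-module in terms of its symbol. Bressler, Nest, and Tsygan \cite{BNT} proved the conjecture, and Ramadoss, Tang, and Tseng \cite{RTT} extended it to orbifolds. Both proofs reduce the formula to an algebraic index theorem. The purpose of this paper is to prove the orbifold formula directly.

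Let a finite group $\Gamma$ act on a compact complex manifold $M$, and let $\pi:X=T^*M\to M$ be the cotangent bundle. Write $IQ_M$ and $IQ_X$ for the inertia orbifolds of $M/\Gamma$ and $X/\Gamma$. The formula (Theorem \ref{thm:main}) says that a good $\Gamma$-equivariant coherent $\cD_M$-module $\cM$ satisfies
\[
\eu_Q(\cM)=\frac1m\Big(\ch_Q\big(\sigma_{\operatorname{char}(\cM)}(\cM)\big)\wedge\eu_Q(N)^{-1}\wedge\pi^*\Td_{IQ_M}\Big)_{\dim IQ_X}
\]
in the cohomology of $IQ_X$ with supports in the characteristic variety. Here $N$ is the normal bundle of $IQ_M\to M/\Gamma$, and $m$ is the order of the generic isotropy group of a component. This is the main theorem of \cite{RTT}, with a necessary correction to the way its normal factor is printed (Remark \ref{rmk:statement}).

The index theorem used in \cite{RTT} is that of Pflaum, Posthuma, and Tang \cite{PPT,PPT2}. It rests on Fedosov connections, the cocycle of \cite{FFS}, and a computation in Lie algebra cohomology. Later proofs of algebraic index theorems \cite{GLX,LY} replace this computation by Feynman integrals. We need none of these tools. On a component $Y=T^*F$ of a fixed locus, with $\dim F=k$, our argument has three steps.
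\begin{enumerate}
\item Nakayama's lemma and a dilation of the fibers of $X$ show that the cyclic Chern character of $\cM$ is the Chern character of its symbol times a class $\tau$ independent of $\cM$.
\item This product comes from \emph{negative} cyclic homology, so it vanishes in degrees above $2k$.
\item For the canonical bundle, the product is the Thom class of $F\subset Y$ times another class. The Thom class already has degree $2k$, so the other class is a constant. This determines $\tau$.
\end{enumerate}

The Rees construction and the reduction to the class of the cycle $1$ come from \cite{BNT} and \cite{RTT}. The vanishing in (2) is the mechanism behind results of Baranovsky and Ginzburg on quantizable sheaves; see \cite{B} and \cite[Section 3]{MSY}. There it is combined with the index theorem to constrain Chern classes, whereas we use it in the opposite direction, to obtain the Todd class. Identifying a Todd class by a test on a Koszul complex is in the spirit of Grivaux's proof \cite{G} of Kashiwara's conjecture for $\cO$-modules. Apart from textbook material, the only result we quote is the existence of the Chern character of a perfect complex (Theorem \ref{thm:ch}).

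Sec.~\ref{sec:notations} collects notation. Sec.~\ref{sec:lefschetz} contains the local computation and the definition of the Euler class. The formula is stated and proved in Sec.~\ref{sec:euler}.

\section{Basic Notations}\label{sec:notations}

Dimensions are complex dimensions, and modules are right modules (see Remark \ref{rmk:left}). A coherent $\cD_M$-module is \emph{good} if it has a finite filtration by coherent submodules whose quotients admit good filtrations. We refer to \cite{K} for the basic properties of good filtrations. We put $\K=\C((\hbar))$, and write $\alpha_j$ for the part of degree $j$ of a cohomology class $\alpha$.

Let $\cA=\cW_X(0)$ be the canonical quantization of $X$ \cite{KS}. In cotangent coordinates it is $\cO_X[[\hbar]]$ with the product
\[
f\star g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha f\,\partial_x^\alpha g .
\]
Put $\cW=\cA[\hbar^{-1}]$. There are inclusions $\pi^{-1}\cD_M\subset\cE_X\subset\cW$, with $\partial_i=\xi_i/\hbar$, where $\cE_X$ is the sheaf of formal microdifferential operators. They send the Rees ring $\cR=\bigoplus_j\hbar^jF_j\cD_M$ into $\cA$. The dilation $\rho(x,\xi)=(x,2\xi)$ lifts to a $\Gamma$-equivariant automorphism of $(X,\cA)$,
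\begin{equation}\label{eq:rho}
(\rho^*f)(x,\xi,\hbar)=f(x,2\xi,2\hbar),
\end{equation}
which acts on $\hbar^jF_j\cD_M$ by $2^j$.

Let $q:X\to Q=X/\Gamma$ be the quotient map. For an equivariant sheaf of algebras $\cS$ on $X$, put $\cS_Q=q_*\cS\rtimes\Gamma$. An equivariant $\cS$-module gives an $\cS_Q$-module, on which $g\in\Gamma$ acts by $s\cdot g=g^{-1}(s)$. An equivariant complex that is perfect over $\cS$ is perfect over $\cS_Q$, since it is a direct summand of its induction from $q_*\cS$.

For a mixed complex $(C,b,B)$, we place $C_p$, $p\ge0$, in cohomological degree $-p$. Let $u$ be a variable of degree $2$, and put $v=u/2\pi i$. The negative and periodic cyclic complexes are $C[[u]]$ and $C((u))$, with differential $b+uB$. If $C$ is bounded, they are $C[u]$ and $C[u^{\pm1}]$. A morphism of mixed complexes that is a quasi-isomorphism for $b$ induces quasi-isomorphisms on both. We write $C(\cS)$ and $CC^-(\cS)$ for the sheafified normalized Hochschild and negative cyclic complexes of $\cS$.

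\begin{theorem}[{\cite[I, Theorem 2.1.1]{BNT}; see \cite{Ke} for the construction}]\label{thm:ch}
Let $\cS$ be a sheaf of $\C$-algebras on a space $T$, and let $Z\subset T$ be closed. Let $K^0_Z(\cS)$ be the Grothendieck group of perfect complexes acyclic off $Z$. There is a homomorphism
\[
\ch:K^0_Z(\cS)\longrightarrow H^0_Z(T;CC^-(\cS)),
\]
natural in $(T,Z,\cS)$, whose value at $u=0$ is the Hochschild class $hh$. For $Z=T$, it sends the image of an idempotent matrix $e$ to the usual cycle
$\tr e+\sum_{j\ge1}(-u)^j\frac{(2j)!}{j!}\tr\big((e-\frac12)\otimes e^{\otimes2j}\big)$.
\end{theorem}

We also use \emph{Nakayama's lemma} in the following form. A morphism between complexes of torsion-free, $\hbar$-adically complete $\C[[\hbar]]$-modules is a quasi-isomorphism if it is one modulo $\hbar$. Indeed, any cycle in its cone can be written as a boundary order by order.

\section{Lefschetz class}\label{sec:lefschetz}

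Fix $\gamma\in\Gamma$ and a component $F$ of $M^\gamma$, of dimension $k$ and with normal bundle $N$ in $M$. The corresponding component of $X^\gamma$ is $Y=T^*F$.

\subsection{Twisted Hochschild chains}
For a $\gamma$-stable open set $U\subset X$, consider the $\gamma$-invariants in the $(p+1)$-st completed tensor power of $\cA(U)$ over $\C[[\hbar]]$. This power is the space of sections over $U^{p+1}$ of the quantization of $T^*(M^{p+1})$; in coordinates it is $\cO(U^{p+1})[[\hbar]]$. The invariants form a cyclic module, with the usual inner faces and degeneracies and with the cyclic operator
\[
a_0\otimes\dots\otimes a_p\longmapsto\gamma^{-1}(a_p)\otimes a_0\otimes\dots\otimes a_{p-1}.
\]
Let $C(U)$ be its normalized mixed complex. Taking germs along the diagonal copy of $Y$, we get a sheaf of mixed complexes $\cC$ on $Y$, with stalks $\varinjlim_{U\ni y}C(U)$.

There are two standard morphisms of mixed complexes. The first extracts the $\gamma$-sector of the crossed product:
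\[
r:C(\cA_Q)\to q_*\cC,\qquad
a_0g_0\otimes\dots\otimes a_pg_p\mapsto\sum_h h(a_0)\otimes hg_0(a_1)\otimes\dots\otimes hg_0\cdots g_{p-1}(a_p).
\]
The sum runs over all $h\in\Gamma$ with $hg_0\cdots g_ph^{-1}=\gamma$. The substitution $h\mapsto\gamma h$ shows that it is invariant, and $h\mapsto hg_p^{-1}$ shows that $r$ commutes with the cyclic operators. The same formula defines $r:C(\cW_Q)\to q_*\cC[\hbar^{-1}]$. Since $q|_Y$ is finite, cohomology of $q_*\cC$ on $Q$ is cohomology of $\cC$ on $Y$. The second morphism is
\[
\hkr:\cC\to(\Omega^\bullet_Y,0,d),\qquad a_0\otimes\dots\otimes a_p\mapsto\frac1{p!}\,a_0\,da_1\cdots da_p\big|_{Y,\ \hbar=0}.
\]

Near a point of $F$, choose coordinates in which $\gamma$ is diagonal and $x_1,\dots,x_k$ are the fixed coordinates. Let $U$ be a polydisc in the associated cotangent coordinates, centered at a point of $Y$. Such polydiscs compute the stalks of $\cC$. We use the notation
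\[
\varepsilon(a\otimes w_1\wedge\dots\wedge w_p)=\sum_{s\in S_p}\operatorname{sgn}(s)\,a\otimes w_{s(1)}\otimes\dots\otimes w_{s(p)},
\qquad
\Phi_j=\varepsilon(1\otimes x_1\wedge\partial_1\wedge\dots\wedge x_j\wedge\partial_j).
\]
The following lemma is a twisted form of well-known local computations (cf.\ \cite{C,BNT,FT}).

\begin{lemma}\label{lem:local}
For such a polydisc $U$, the following hold.
\begin{enumerate}
\item The map $\iota:\C[[\hbar]][u^{\pm1}]\to C(U)((u))$ given by the $0$-chain $1$ is a quasi-isomorphism.
\item The $b$-homology of $C(U)$ vanishes in degrees $p>2k$. That of $C(U)[\hbar^{-1}]$ is one-dimensional over $\K$, spanned by $\Phi_k$.
\item The cycles $1$ and $u^k\Phi_k$ are cohomologous in $C(U)[\hbar^{-1}][u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U'=U\cap Y$. Let $V$ be the span of $x_1,\xi_1,\dots,x_k,\xi_k$, and let $A'=\cO(U')[[\hbar]]\subset\cA(U)$ be the subalgebra of series in these variables. Commutators of elements of $V$ are scalars. Hence
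\[
\varepsilon:A'\otimes\Lambda^\bullet V\longrightarrow(C(U),b)
\]
is a chain map for the differential
\[
a\otimes w_1\wedge\dots\wedge w_p\mapsto\sum_i(-1)^{i-1}[a,w_i]\otimes w_1\wedge\cdots\widehat{w_i}\cdots\wedge w_p .
\]

We claim that $\varepsilon$ is a quasi-isomorphism modulo $\hbar$. Write $z_i$ for all the coordinates on $U$. The completed bar complex and the Koszul complex of the functions $z_i-z_i'$ are both resolutions of $\cO(U)$ by topologically free $\cO(U\times U)$-modules. Both split as complexes of Fr\'echet spaces; for the Koszul complex, this reduces to one variable because $U$ is a polydisc. So antisymmetrization is a homotopy equivalence between them. Tensoring with the twisted bimodule, we see that the twisted Hochschild homology of $\cO(U)$ is the Koszul homology of the functions $z_i-\gamma^{-1}(z_i)$. These are zero for $z_i\in V$, and the others are nonzero multiples of the coordinates defining $U'$. The homology is therefore $\cO(U')\otimes\Lambda^\bullet V$, on which $\gamma$ acts trivially. This proves the claim.

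(1) The composite $\hkr\circ\,\varepsilon$ identifies $\cO(U')\otimes\Lambda^\bullet V$ with $\Omega^\bullet(U')$. By the claim, $\hkr$ is a quasi-isomorphism of mixed complexes $C(U)/\hbar\to\Omega^\bullet(U')$. By the Poincar\'e lemma, $\iota$ is then a quasi-isomorphism modulo $\hbar$. Each term of $C(U)((u))$ is a product of complete torsion-free modules, so Nakayama's lemma applies.

(2) By the claim and Nakayama's lemma, $\varepsilon$ is a quasi-isomorphism. We have $[a,x_i]=\hbar\,\partial a/\partial\xi_i$ and $[a,\xi_i]=-\hbar\,\partial a/\partial x_i$, so its source is isomorphic to $(\Omega^{2k-\bullet}(U')[[\hbar]],\hbar d)$. Now use the Poincar\'e lemma again.

(3) Put $\Psi_j=\varepsilon(x_j\otimes\partial_j\wedge x_1\wedge\partial_1\wedge\dots\wedge x_{j-1}\wedge\partial_{j-1})$ for $1\le j\le k$. Then $b\Psi_j=[x_j,\partial_j]\Phi_{j-1}=-\Phi_{j-1}$ and $B\Psi_j=\Phi_j$. Thus $\Phi_{j-1}$ is cohomologous to $u\Phi_j$, and $\Phi_0=1$.
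\end{proof}

\subsection{The trace density}
Let $\bC$ be the quotient of $\cC$ by $b\,\cC_{2k+1}$ and by all $\cC_p$ with $p>2k$. This is a bounded mixed complex, and $\hkr$ factors through it. By Lemma \ref{lem:local}(2) it is quasi-isomorphic to $\cC$. By Lemma \ref{lem:local}(1),
\begin{equation}\label{eq:unit}
\iota:\C[[\hbar]]_Y[u^{\pm1}]\longrightarrow\bC[u^{\pm1}]\quad\text{is a quasi-isomorphism.}
\end{equation}

The kernel of $b$ on the top term $\bC_{2k}[\hbar^{-1}]$ is locally $\K\Phi_k$. Since $B$ vanishes on the top term, this kernel is a mixed subcomplex of $\bC[\hbar^{-1}]$, and its inclusion is a quasi-isomorphism. Lemma \ref{lem:local}(3) then characterizes $\Phi_k$ without coordinates, so $\Phi_k$ is a global section. Inverting the inclusion in the derived category gives the \emph{trace density}
\begin{equation}\label{eq:mu}
\mu:\bC[\hbar^{-1}]\xrightarrow{\ \sim\ }\K_Y[2k],\qquad
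\mu(\Phi_k)=\frac{(2\pi i)^{-k}}{\det(1-\gamma^{-1}|_N)}.
\end{equation}
As it comes from a $\K$-linear map of mixed complexes, $\mu$ is defined compatibly on the Hochschild, negative cyclic, and periodic complexes.

\subsection{Lefschetz class and orbifold Euler class}
Let $\cM$ be a good $\Gamma$-equivariant coherent $\cD_M$-module. Let $\Lambda$ be a closed conic $\Gamma$-stable set containing $\operatorname{char}(\cM)$, and put $Z=\Lambda\cap Y$. The complex $\cM^W=\pi^{-1}\cM\otimes^L_{\pi^{-1}\cD_M}\cW$ is perfect over $\cW_Q$ and acyclic off $\Lambda$.

\begin{definition}\label{dfn:eu}
The \emph{Lefschetz class} of $\cM$ on $Y$ is
\[
\eu^\gamma(\cM)=\mu\,r\,hh(\cM^W)\in H^{2k}_Z(Y;\K).
\]
Letting $Y$ run over all components of all $X^\gamma$, we define the \emph{orbifold Euler class}
\[
\eu_Q(\cM)=\frac1{m|\Gamma|}\sum_{\gamma\in\Gamma}\eu^\gamma(\cM)\in\Big(\bigoplus_\gamma H^{\dim X^\gamma}_{\Lambda\cap X^\gamma}(X^\gamma;\K)\Big)^\Gamma .
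\]
The last group is the cohomology of $IQ_X=(\bigsqcup_\gamma X^\gamma)/\Gamma$ with the corresponding supports.
\end{definition}

\begin{remark}
This is the class considered in \cite{RTT}. The maps $r/|\Gamma|$ give the usual decomposition of the Hochschild complex of a crossed product, and $1/m$ is the weight carried by the orbifold trace density. The definition in \cite{RTT} starts from $\cE_X$, but the trace density there is given on $\cE_X$ and on $\cW$ by the same local cocycle, so it factors through $\cW$. We do not need a formula for that cocycle: by \eqref{eq:mu}, a $\K$-linear morphism $\cC[\hbar^{-1}]\to\K_Y[2k]$ in the derived category is determined by its value on $\Phi_k$. Our value is the standard one \cite[Section 2]{FT}, with the sign and the power of $2\pi i$ adapted to topological Chern classes. Any other normalization multiplies $\eu^\gamma$ on $Y$ by a constant independent of $\cM$.
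\end{remark}

\section{Euler class on an orbifold}\label{sec:euler}

\subsection{Orbifold Riemann-Roch theorem}
Let $E$ be a bounded complex of smooth $\Gamma$-vector bundles on $X$, exact off $\Lambda$. Over $Y$ it splits into eigencomplexes $E_\zeta$ of $\gamma$. Using the topological Chern character with supports, put
\[
\ch_\gamma(E)=\sum_\zeta\zeta\,\ch(E_\zeta)\in H^{\rm even}_Z(Y;\C),\qquad \ch_Q=\frac1{|\Gamma|}\sum_\gamma\ch_\gamma .
\]
If $y_j$ are the Chern roots of $N$ and $\zeta_j\ne1$ are the corresponding eigenvalues of $\gamma$, put
\[
\eu_\gamma(N)=\sum_p(-1)^p\ch_\gamma(\Lambda^pN^*)=\prod_j(1-\zeta_j^{-1}e^{-y_j}).
\]
This class is invertible, with constant term $\det(1-\gamma^{-1}|_N)$. The classes $\eu_\gamma(N)$ and $\Td(TF)$ assemble to $\eu_Q(N)$ and $\Td_{IQ_M}$. We pull them back by $\pi$ when needed.

If $\cM$ has a $\Gamma$-stable good filtration, its \emph{symbol} is
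\[
\sigma(\cM)=\pi^{-1}\Gr\cM\otimes_{\pi^{-1}\Gr\cD_M}\cO_X .
\]
As usual (cf.\ \cite{AH}), its topological class $\sigma_\Lambda(\cM)$ is that of a bounded complex of smooth $\Gamma$-bundles representing $\sigma(\cM)\otimes^L_{\cO_X}C^\infty_X$.

A general good equivariant $\cM$ is a finite extension of such modules, and $\sigma_\Lambda(\cM)$ is the sum of their classes. To see this, replace a filtration $(\cM_l)$ as in the definition of a good module by the $\Gamma$-stable filtration $\cM'_l=\bigcap_gg\cM_l$. Then $\cM'_l/\cM'_{l-1}$ embeds in $\bigoplus_gg\cM_l/g\cM_{l-1}$, so it has a good filtration. The sum of the translates of that filtration is good and $\Gamma$-stable.

\begin{theorem}[Orbifold Riemann-Roch]\label{thm:main}
Let $\cM$ be a good $\Gamma$-equivariant coherent $\cD_M$-module. On every component $Y=T^*F$ of every $X^\gamma$, the class $\eu^\gamma(\cM)$ has complex coefficients, and
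\begin{equation}\label{eq:main}
\eu^\gamma(\cM)=\Big(\ch_\gamma(\sigma_\Lambda(\cM))\wedge\pi^*\frac{\Td(TF)}{\eu_\gamma(N)}\Big)_{2k}\quad\text{in }H^{2k}_{\Lambda\cap Y}(Y;\C).
\end{equation}
In particular, taking $\Lambda=\operatorname{char}(\cM)$,
\[
\eu_Q(\cM)=\frac1m\Big(\ch_Q\big(\sigma_{\operatorname{char}(\cM)}(\cM)\big)\wedge\eu_Q(N)^{-1}\wedge\pi^*\Td_{IQ_M}\Big)_{\dim IQ_X}.
\]
\end{theorem}

\begin{remark}\label{rmk:statement}
In \cite{RTT} the normal factor is printed in the numerator, and is attached to the normal bundle $N\oplus N^*$ of $X^\gamma$ in $X$. The Todd class is also printed with a trace in place of a determinant. The formula has to be read as above, in agreement with the holomorphic Lefschetz formula.

For example, take $M=\mathbb P^2$, $\gamma=\operatorname{diag}(1,1,-1)$, and $\cM=\cO(-1)\otimes\cD_M$. On the fixed line, with hyperplane class $h$, we have $\ch_\gamma(\cO(-1))\Td(TF)=1$ and $\eu_\gamma(N\oplus N^*)=4$. The printed expression is therefore zero in degree $2$. Formula \eqref{eq:main} gives $(1/(2-h))_2=h/4$. This cancels the contribution $-1/4$ of the isolated fixed point, as it should, since $\cO(-1)$ has no cohomology. No rescaling of the trace density removes the discrepancy.
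\end{remark}

\begin{remark}\label{rmk:left}
The form of the theorem involving $\Td(TF)$ is the one for right modules, as in \cite{BNT}. A left module enters it after tensoring with the canonical bundle. One can also apply the proof below to the opposite algebras, with $\cO_M$ as the test module. Then $TF$ and $N$ are replaced by their duals throughout.
\end{remark}

\subsection{Chern character of the symbol}
The formula for $\hkr\circ\,r$ makes sense on $C((\cO_X)_Q)$, and also on $C((C^\infty_X)_Q)$ with values in smooth forms. In both cases the periodic complex of forms, with differential $ud$, is a resolution of $\C_Y[u^{\pm1}]$. The next lemma says that the cyclic and topological Chern characters agree. In \cite{BNT} the cyclic one is taken as the definition. We include a proof because Theorem \ref{thm:main} is stated in topological terms; it involves no $\cD$-modules.

\begin{lemma}\label{lem:top}
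For a bounded complex $E$ of smooth $\Gamma$-bundles, exact off $\Lambda$,
\[
\hkr\,r\ch(E)=\sum_j\ch_\gamma(E)_{2j}\,v^{-j}\quad\text{in }\bigoplus_jH^{2j}_Z(Y;\C)\,v^{-j}.
\]
\end{lemma}

\begin{proof}
Put $G=\langle\gamma\rangle$ and pull back along $\Gamma\times_GY\to X$. We may then assume that $E$ is induced from a complex on $Y$, again written $E$, on which $\gamma$ acts by a fixed scalar $\zeta$. The difference $\theta(E)\in H^\bullet(Y,W)$ of the two sides is now defined for any manifold $Y$ and any bounded complex of bundles exact on an open set $W$. It is additive in triangles and natural in $(Y,W)$, and hence homotopy invariant.

Suppose that $W$ is empty. A bundle is the image of an idempotent $e$, and the induced module is the image of $e\cdot|G|^{-1}\sum_{l=1}^{|G|}\zeta^l\gamma^l$. By the formula in Theorem \ref{thm:ch}, the left side is represented by the Chern-Weil form $\zeta\tr(e\exp(-u\,de\,de))$. So $\theta=0$ in this case.

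In general, a class in $H^\bullet(Y,W)$ vanishes if it does so for all relatively compact open subsets of $W$. We may thus assume that $E=[E^0\xrightarrow{d}E^1\to\cdots]$ is exact near $\overline W$. If $E$ has more than two terms, choose $s:E^1\to E^0$ with $sd=1$ near $\overline W$. The complex $T=[E^0\xrightarrow{sd}E^0]$ is linearly homotopic to $[E^0\xrightarrow{1}E^0]$, so $\theta(T)=0$. The fiber of $(1,s):E\to T$ is equivalent to the shorter complex $[E^1\to E^2\oplus E^0\to E^3\to\cdots]$. By induction, we may assume that $E=[E^0\to E^1]$. We may also assume that $Y$ is connected, $W$ is nonempty, and, after adding an acyclic complex, $E^1$ is trivial of rank $l$.

For every large $L$, such a complex is pulled back from the tautological complex on the total space $H$ of $\operatorname{Hom}(S,\C^l)$, where $S$ is the universal bundle on the Grassmannian of $l$-planes in $\C^L$. The tautological complex is exact on the open set $H^\circ$ of isomorphisms. This is the manifold of $l$-frames in $\C^L$, which is $2(L-l)$-connected. So $H^j(H,H^\circ)\to H^j(H)$ is injective for $j\le2(L-l)$, and $\theta$ vanishes in these degrees by the case $W=\emptyset$. Since $L$ is arbitrary, $\theta(E)=0$.
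\end{proof}

\subsection{Rees construction}
Define a class $\tau\in H^{\rm even}(Y;\K)$, independent of $\cM$, by
\[
\mu\iota(1)=\sum_j\tau_{2j}\,v^{k-j}\in H^0\big(Y;\K_Y[2k][u^{\pm1}]\big).
\]
Lemma \ref{lem:local}(3) and \eqref{eq:mu} give its constant term:
\begin{equation}\label{eq:tau0}
\tau_0=\det(1-\gamma^{-1}|_N)^{-1}.
\end{equation}

\begin{proposition}\label{prop:rees}
Suppose that $\cM$ has a $\Gamma$-stable good filtration. Then the class
\[
\ch_\gamma(\sigma_\Lambda(\cM))\wedge\tau\in H^{\rm even}_Z(Y;\K)
\]
equals $\eu^\gamma(\cM)$ in degree $2k$, and vanishes in all degrees above $2k$.
\end{proposition}

\begin{proof}
Locally $\cM$ has a finite filtered free resolution, so the Rees module $\cR\cM=\bigoplus_j\hbar^jF_j\cM$ is perfect over $\cR$. Put $\cL=\pi^{-1}\cR\cM\otimes^L_{\pi^{-1}\cR}\cA$. This is an equivariant perfect complex, and
\[
\cL\otimes^L_\cA\cO_X\cong\sigma(\cM),\qquad\cL\otimes^L_\cA\cW\cong\cM^W .
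\]
It is acyclic off $\Lambda$, because $\sigma(\cM)$ is and $\hbar$ lies in the Jacobson radical of each stalk of $\cA$. Consider
\[
c=r\ch(\cL)\in H^0_Z(Y;\bC[u]).
\]
By \eqref{eq:unit}, the image of $c$ in $H^0_Z(Y;\bC[u^{\pm1}])$ is $\iota(a)$ for a unique
\[
a=\sum_{l\ge0}a^{(l)}\hbar^l,\qquad a^{(l)}\in\bigoplus_jH^{2j}_Z(Y;\C)\,v^{-j}.
\]
Here we use $H^\bullet_Z(Y;\C[[\hbar]])=H^\bullet_Z(Y;\C)[[\hbar]]$, which holds because singular cohomology of the pair $(Y,Y\setminus Z)$ commutes with products of coefficient groups.

We first show that $a$ does not depend on $\hbar$. Multiplication by $2^j$ on $\hbar^jF_j\cM$ gives an equivariant isomorphism $\rho^*\cL\cong\cL$. The automorphism \eqref{eq:rho} commutes with $r$ and $\iota$, so naturality of $\ch$ gives $\rho^*a=a$. As $Z$ is conic, $\rho$ is homotopic to the identity of $(Y,Y\setminus Z)$. Hence $\rho^*a=\sum_l2^la^{(l)}\hbar^l$, and so $a^{(l)}=0$ for $l>0$.

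Next, $\hkr\circ\,\iota$ is evaluation at $\hbar=0$. By naturality of $\ch$ for $\cA\to\cO_X\to C^\infty_X$ and Lemma \ref{lem:top},
\[
a=a^{(0)}=\hkr(c)=\sum_j\ch_\gamma(\sigma_\Lambda(\cM))_{2j}\,v^{-j}.
\]
The maps $\iota$ and $\mu$ are $\C[[\hbar]][u^{\pm1}]$-linear, so they commute with cup product by $a$. Therefore
\begin{equation}\label{eq:muc}
\mu(c)=a\wedge\mu\iota(1)=\sum_j\big(\ch_\gamma(\sigma_\Lambda(\cM))\wedge\tau\big)_{2j}\,v^{k-j}.
\end{equation}

Finally, $c$ is a negative cyclic class. Hence $\mu(c)$ lies in
\[
H^0_Z(Y;\K_Y[2k][u])=\bigoplus_{j\le k}H^{2j}_Z(Y;\K)\,v^{k-j},
\]
and the terms of \eqref{eq:muc} with $j>k$ vanish. By naturality of $\ch$ for $\cA\to\cW$, the value of $\mu(c)$ at $u=0$ is $\mu\,r\,hh(\cM^W)=\eu^\gamma(\cM)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Both sides of \eqref{eq:main} are additive in $\cM$, so we may assume that $\cM$ has a $\Gamma$-stable good filtration. By Proposition \ref{prop:rees}, it remains to prove that
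\begin{equation}\label{eq:tau}
\tau=\pi^*\big(\Td(TF)/\eu_\gamma(N)\big).
\end{equation}

We apply the same proposition to the canonical bundle $\omega_M$, with its one-step filtration. For this module we can take $\Lambda$ to be the zero section, so that $Z=F$. Up to a shift, $\sigma(\omega_M)$ is resolved by the Koszul complex $(\pi^*\Lambda^\bullet T^*M,\ \xi\wedge)$, where $\xi$ is the tautological covector. On $Y$ the covector $\xi$ lies in $T^*F$, so the complex restricts to
\[
(\pi^*\Lambda^\bullet T^*F,\ \xi\wedge)\otimes(\pi^*\Lambda^\bullet N^*,\ 0).
\]
The first factor is the $K$-theoretic Thom class of $T^*F\to F$. Its Chern character is $\pm\Theta\wedge\pi^*\Td(TF)^{-1}$, where $\Theta\in H^{2k}_F(Y;\C)$ is the cohomological Thom class \cite[\S2]{AS}. Thus
\[
\ch_\gamma(\sigma_\Lambda(\omega_M))\wedge\tau=\pm\,\Theta\wedge\beta,\qquad\text{where }\ \beta=\pi^*\big(\eu_\gamma(N)/\Td(TF)\big)\wedge\tau .
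\]
By Proposition \ref{prop:rees}, $\Theta\wedge\beta$ vanishes in degrees above $2k$. Multiplication by $\Theta$ is an isomorphism $H^j(Y;\K)\to H^{j+2k}_F(Y;\K)$, so $\beta$ vanishes in all positive degrees. By \eqref{eq:tau0}, $\beta_0=1$. Hence $\beta=1$, which is \eqref{eq:tau}.

This proves \eqref{eq:main}, and shows that $\eu^\gamma(\cM)$ has complex coefficients. Summing over $\gamma$ with the weights $1/(m|\Gamma|)$ gives the formula for $\eu_Q(\cM)$. \qed

\begin{thebibliography}{PPT2}

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[B]{B} V. Baranovsky, \emph{Chern classes of quantizable coisotropic bundles}, arXiv:2104.00810.

\bibitem[BNT]{BNT} P. Bressler, R. Nest, and B. Tsygan, \emph{Riemann-Roch theorems via deformation quantization I, II}, Adv. Math. \textbf{167} (2002), 1--25, 26--73.

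\bibitem[C]{C} A. Connes, \emph{Noncommutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem[FFS]{FFS} B. Feigin, G. Felder, and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem[FT]{FT} G. Felder and X. Tang, \emph{Equivariant Lefschetz number of differential operators}, arXiv:0706.1021.

\bibitem[G]{G} J. Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\cO$-modules}, J. Differential Geom. \textbf{90} (2012), 267--275.

\bibitem[GLX]{GLX} Z. Gui, S. Li, and K. Xu, \emph{Geometry of localized effective theories, exact semi-classical approximation and the algebraic index}, Comm. Math. Phys. \textbf{382} (2021), 441--483.

\bibitem[K]{K} M. Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monogr. \textbf{217}, Amer. Math. Soc., 2003.

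\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

\bibitem[Ke]{Ke} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998), 231--259.

\bibitem[LY]{LY} S. Li and P. Yang, \emph{Topological quantum mechanics on orbifolds and orbifold index}, arXiv:2403.07590.

\bibitem[MSY]{MSY} D. Maulik, J. Shen, and Q. Yin, \emph{Multiplicative decomposition theorem via deformation quantizations}, arXiv:2612.10076.

\bibitem[PPT]{PPT} M. Pflaum, H. Posthuma, and X. Tang, \emph{An algebraic index theorem for orbifolds}, arXiv:math/0507546.

\bibitem[PPT2]{PPT2} M. Pflaum, H. Posthuma, and X. Tang, \emph{Cyclic cocycles on deformation quantizations and higher index theorems}, arXiv:0805.1411.

\bibitem[RTT]{RTT} A. Ramadoss, X. Tang, and H.-H. Tseng, \emph{Hochschild Lefschetz class for $\cD$-modules}, arXiv:1203.6885.

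\bibitem[SS]{SS} P. Schapira and J.-P. Schneiders, \emph{Index theorem for elliptic pairs}, Ast\'erisque \textbf{224} (1994).

\end{thebibliography}

\end{document}
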